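\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weighted isoperimetric and Weinstock inequalities]{Anisotropic weighted isoperimetric inequalities and the Weinstock inequality without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
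We extend the anisotropic weighted isoperimetric inequality of R.~Zhou and T.~Zhou from star-shaped $F$-mean convex hypersurfaces to outward $F$-minimizing sets of finite perimeter, with a general convex integrand $F$ and a general nondecreasing weight. The $p$-momentum inequality follows with a quadratic remainder and a dimensional constant. Mean convexity alone is not enough for these inequalities. We show that it is nevertheless enough for their main application: the Weinstock inequality holds, with sharp stability exponent, for every smooth bounded mean convex domain in $\mathbb{R}^{n+1}$, $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Anisotropic weighted isoperimetric inequalities}

Let $F:\R\to[0,\infty)$ be a \emph{gauge}, that is, a convex, positively $1$-homogeneous function which is positive away from the origin. The Wulff problem asks for the least anisotropic perimeter
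\[
|\Sigma|_F=\int_\Sigma d\mu_F,\qquad d\mu_F=F(\nu)\,d\HH^n,
\]
of the boundary $\Sigma$ of a set $\Omega$ of given volume. Its solutions are the sets $L_a(P)=aL+P$, where $L=\{F^0<1\}$ and $F^0$ is the dual gauge. The boundary $\mathcal W=\partial L$ is the Wulff shape.

Weighted versions of this problem have been studied by inverse curvature flows. R.~Zhou and T.~Zhou \cite{ZZ} proved that if $F$ is a Minkowski norm and $\Sigma$ is smooth, star-shaped and $F$-mean convex, then for every point $P$
\begin{equation}\label{ZZ1}
\int_\Sigma F^0(x-P)\,d\mu_F\geq\frac{n}{(n+1)^{1+\frac1n}}\Vol(L)^{-\frac1n}|\Sigma|_F^{1+\frac1n}+\Vol(\Omega).
\end{equation}
For the Euclidean norm and positive mean curvature this is due to Gir\~ao--Rodrigues \cite{GR}. A consequence in \cite{ZZ} is the momentum inequality
\begin{equation}\label{ZZ2}
\int_\Sigma F^0(x-P)^p\,d\mu_F\geq\Vol(L)^{-\frac p{n+1}}|\Sigma|_F\Vol(\Omega)^{\frac p{n+1}},\qquad p\geq1,
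\end{equation}
which extends results for convex sets of Bucur--Ferone--Nitsch--Trombetti \cite{BFNT} and Paoli--Trani \cite{PT}. In the isotropic case, Kwong--Wei \cite{KW} obtained analogues of \eqref{ZZ1} for power weights. Recently Gao--Wei--Zhou \cite{GWZ} proved these for all positive powers and all smooth outward minimizing domains, using the weak inverse mean curvature flow.

Our first result contains these inequalities in $\R$, and its proof uses no flow. A bounded set $\Omega$ of finite perimeter, with reduced boundary $\Sigma=\partial^*\Omega$, is \emph{outward $F$-minimizing} if $|\Sigma|_F\leq|\partial^*E|_F$ for every bounded set $E\supset\Omega$ of finite perimeter. The domains of \cite{ZZ} have this property (Lemma \ref{lem-star}).

\begin{thm}\label{thm-weight}
Let $F$ be a gauge on $\R$, $n\geq1$, and let $\Omega$ be an outward $F$-minimizing set of positive volume. Define $R$ by $|\Sigma|_F=|\mathcal W|_FR^n$. Let $P\in\R$ and $\rho=F^0(x-P)$. Then for every nondecreasing, locally absolutely continuous $\Phi:[0,\infty)\to\mathbb R$,
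\begin{equation}\label{eq-weight}
\int_\Sigma\Phi(\rho)\,d\mu_F\geq n|\mathcal W|_F\int_0^R\Phi(t)t^{n-1}dt+\int_\Omega\Phi'(\rho)\,dx.
\end{equation}
If $F$ is $C^1$ away from the origin and $\Phi'$ is continuous and positive on $(0,\infty)$, then equality holds if and only if $\Omega=L_R(P)$ up to a null set.
\end{thm}

The choice $\Phi(t)=t$ gives \eqref{ZZ1}. Rigidity can fail when $F$ is not differentiable: for $F(y)=|y_1|+|y_2|$ and $P=0$, the set $\{|x_1|+|x_2|<1\}\subset\mathbb R^2$ gives equality in \eqref{ZZ1}, although $L=(-1,1)^2$.

We also obtain \eqref{ZZ2} with a remainder, and hence with rigidity for every gauge.

\begin{thm}\label{thm-moment}
Let $F$, $\Omega$ and $P$ be as in Theorem \ref{thm-weight}, and define $a$ by $\Vol(\Omega)=a^{n+1}\Vol(L)$. Then for $p\geq1$,
\begin{equation}\label{eq-moment}
\int_\Sigma F^0(x-P)^p\,d\mu_F\geq a^p|\Sigma|_F\left[1+\frac{p}{128(n+1)}\left(\frac{|\Omega\triangle L_a(P)|}{\Vol(\Omega)}\right)^2\right].
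\end{equation}
\end{thm}

Ellipsoids close to a Euclidean ball show that the exponent $2$ is optimal. The corresponding estimate in \cite[Theorem 1.3]{ZZ} has exponent $4$, and its constant depends on $F$, on inner and outer radii of $\Omega$, and on a positive lower bound for the anisotropic mean curvature.

It is natural to ask whether $F$-mean convexity suffices, with no global condition. It does not, even if one allows the loss of a constant factor.

\begin{prop}\label{prop-example}
Let $n\geq2$ and let $F$ be a Minkowski norm. There are smooth, strictly $F$-mean convex domains $\Omega_N$, diffeomorphic to a ball, whose boundaries $\Sigma_N$ satisfy
\[
\inf_N\Vol(\Omega_N)>0,\qquad|\Sigma_N|_F\to\infty,\qquad\frac1{|\Sigma_N|_F}\int_{\Sigma_N}F^0(x)^p\,d\mu_F\to0\quad\text{for all }p>0.
\]
In particular, \eqref{ZZ1} and \eqref{ZZ2} both fail for large $N$.
\end{prop}

\subsection{Weinstock inequality and its stability}

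The first nonzero Steklov eigenvalue of a bounded Lipschitz domain is
\[
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|Du|^2dx}{\int_\Sigma u^2d\mu}:\ u\in H^1(\Omega),\ u|_\Sigma\neq0,\ \int_\Sigma u\,d\mu=0\right\},
\]
where $d\mu=d\HH^n$. The Weinstock inequality
\begin{equation}\label{weinstock}
\sigma_1(\Omega)|\Sigma|^{\frac1n}\leq|\Sn|^{\frac1n}
\end{equation}
was proved in \cite{Weinstock} for simply connected plane domains. For $n\geq2$, Fraser--Schoen \cite{FS} showed that it fails for some contractible domains. It holds for convex domains \cite{BFNT}, for star-shaped mean convex domains \cite{KW}, and for smooth outward minimizing domains \cite{GWZ}. Quantitative versions were given for convex sets in \cite{GLPT} and for star-shaped strictly mean convex domains in \cite{ZZ}. For bounds on general domains in terms of both volume and area, see Vinokurov \cite{Vin}.

The proofs in \cite{BFNT,KW,GWZ} use linear test functions together with inequalities of the type \eqref{ZZ1} or \eqref{ZZ2}. Proposition \ref{prop-example} closes this route for general mean convex domains. Our main result is that \eqref{weinstock} holds for them all the same. Let $\alpha(\Omega)$ denote the Fraenkel asymmetry, the minimum of $|\Omega\triangle B'|/\Vol(\Omega)$ over balls $B'$ with the volume of $\Omega$.

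\begin{thm}\label{thm-main}
Let $n\geq3$, and let $\Omega\subset\R$ be a bounded domain whose boundary $\Sigma$ is smooth and has mean curvature $H\geq0$. Then
\begin{equation}\label{eq-main}
\sigma_1(\Omega)|\Sigma|^{\frac1n}\leq|\Sn|^{\frac1n}\left(1-c(n)\,\alpha(\Omega)^2\right),
\end{equation}
where $c(n)>0$ depends only on $n$. In particular \eqref{weinstock} holds, with equality only for balls.
\end{thm}

Smooth outward minimizing domains are mean convex, and by Proposition \ref{prop-example} the converse is false. For the smaller class, Theorem \ref{thm-moment} gives stability in every dimension.

\begin{cor}\label{cor}
If $\Omega\subset\R$, $n\geq1$, is an outward minimizing Lipschitz domain, then
\[
\sigma_1(\Omega)|\Sigma|^{\frac1n}\left(1+\frac{\alpha(\Omega)^2}{64(n+1)}\right)\leq|\Sn|^{\frac1n}.
\]
\end{cor}

\begin{rem}
By the isoperimetric inequality, the Steklov deficit at fixed area is at most the deficit at fixed volume. Hence the nearly spherical domains of Brasco--De Philippis--Ruffini \cite{BDR} show that the exponent $2$ is optimal in both statements. We have not been able to decide whether \eqref{weinstock} holds for all mean convex domains in $\mathbb R^3$. In $\mathbb R^2$ mean convex domains are convex, so $n=2$ is the only case left open.
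\end{rem}

The paper is organized as follows. Section \ref{sec-prelim} collects facts about gauges, outward minimizing sets and minimal boundaries. Section \ref{sec-weight} proves the weighted inequalities, Corollary \ref{cor} and Proposition \ref{prop-example}. In Section \ref{sec-slice} we show that if the complement of a mean convex domain comes close to a point, then its trace on almost every larger sphere about that point has large area or large boundary. In Section \ref{sec-main} we combine this with nonlinear test functions to prove Theorem \ref{thm-main}.

\section{Preliminary}\label{sec-prelim}

\subsection{Gauge and Wulff shape}

The dual gauge is $F^0(x)=\sup_{y\neq0}x\cdot y/F(y)$, so $x\cdot y\leq F^0(x)F(y)$. Wherever $F^0$ is differentiable,
\[
F(DF^0(x))=1,\qquad x\cdot DF^0(x)=F^0(x),\qquad\dv\frac{x}{F^0(x)}=\frac n{F^0(x)}.
\]
If $F$ is $C^1$ away from the origin, then also $DF(DF^0(x))=x/F^0(x)$ and $F^0(DF)=1$. We have $|\mathcal W|_F=(n+1)\Vol(L)$, and $\int u(F^0(x))\,dx=|\mathcal W|_F\int_0^\infty u(t)t^ndt$ for $u\geq0$.

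A Minkowski norm is a gauge which is smooth, with $D^2(F^2)>0$, away from the origin. In this case the anisotropic mean curvature of a smooth hypersurface is $H_F=\operatorname{tr}(D^2F(\nu)\circ d\nu)$, and $F$-mean convex means $H_F\geq0$.

\subsection{Outward minimizing sets}

The isotropic form of the next lemma is well known; see \cite{FM}.

\begin{lem}\label{lem-star}
Let $F$ be a Minkowski norm. If $\Sigma=\partial\Omega$ is smooth, closed, $F$-mean convex and star-shaped (that is, $x\cdot\nu>0$), then $\Omega$ is outward $F$-minimizing.
\end{lem}

\begin{proof}
Extend $Y=DF(\nu)$ from $\Sigma$ to a $0$-homogeneous field. Since $D^2F(\nu)\nu=0$, its divergence at a point is the anisotropic mean curvature of the dilate of $\Sigma$ through that point. Also $F^0(Y)=1$, and $Y\cdot\nu=F(\nu)$ on $\Sigma$. Hence $|\partial^*E|_F-|\Sigma|_F\geq\int_{E\setminus\Omega}\dv Y\geq0$ for $E\supset\Omega$.
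\end{proof}

\begin{lem}\label{lem-trace}
If $\Omega$ is outward $F$-minimizing and $0\leq u\in W^{1,1}(\R)$ is continuous with compact support, then
\begin{equation}\label{eq-trace}
\int_\Sigma u\,d\mu_F\leq\int_{\Omega^c}F(-Du)\,dx.
\end{equation}
\end{lem}

\begin{proof}
By mollification we may take $u$ smooth. Let $T=\max u$ and $v=T\mathbf 1_\Omega+u\mathbf 1_{\Omega^c}$. The sets $\{v>s\}$, $0<s<T$, contain $\Omega$. By the anisotropic coarea formula,
\[
T|\Sigma|_F\leq\int_0^T|\partial^*\{v>s\}|_F\,ds=\int_{\Omega^c}F(-Du)\,dx+\int_\Sigma(T-u)\,d\mu_F.\qedhere
\]
\end{proof}

\subsection{Minimal boundaries}

Write $B_r$ for the open Euclidean ball of radius $r$ about the origin, $B=B_1$, and $\Per$ for the Euclidean perimeter. We use the following standard facts; see \cite[Chapters 17, 21 and 26--28]{Maggi}.

\begin{thm}\label{thm-reg}
Let $G$ have finite perimeter. Suppose that $\Per(G)\leq\Per(E)+C|E\triangle G|$ whenever $E\triangle G\Subset B$, and that $G$ is stationary for the perimeter in $B$. Let $U$ be the open set of points of $B$ near which $G$ has full measure, and let $M=\partial U\cap B$. Then $U=G\cap B$ up to a null set, and $\partial^*G\cap B$ is a smooth minimal hypersurface which is relatively open and of full $\HH^n$-measure in $M$. It contains every point of $M$ that lies on the boundary of a ball contained in $U$. Moreover, $r^{-n}\HH^n(M\cap B_r)$ is nondecreasing on $(0,1]$.
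\end{thm}

The statement about touching balls holds because a nontrivial minimizing cone which contains a half-space is that half-space.

\section{Proof of the Weighted Isoperimetric Inequalities}\label{sec-weight}

In this section we take $P=0$. Theorems \ref{thm-weight} and \ref{thm-moment} come from two choices of the radius in one estimate.

\begin{prop}\label{prop-key}
Under the assumptions of Theorem \ref{thm-weight}, for every $s>0$,
\begin{equation}\label{eq-key}
\int_\Sigma\big(\Phi(\rho)-\Phi(s)\big)d\mu_F\geq\int_\Omega\Phi'(\rho)\,dx-\int_{sL}\Phi'(\rho)\,dx+n\int_{\Omega\setminus sL}\frac{\Phi(\rho)-\Phi(s)}{\rho}\,dx.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{lem-trace} with $u=(\Phi(s)-\Phi(\rho))_+$ gives
\begin{equation}\label{eq-inner}
\int_\Sigma\big(\Phi(s)-\Phi(\rho)\big)_+d\mu_F\leq\int_{sL\setminus\Omega}\Phi'(\rho)\,dx.
\end{equation}
The divergence theorem for the field $(\Phi(\rho)-\Phi(s))_+\,x/\rho$, together with $x\cdot\nu\leq\rho F(\nu)$, gives
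\[
\int_\Sigma\big(\Phi(\rho)-\Phi(s)\big)_+d\mu_F\geq\int_{\Omega\setminus sL}\left(\Phi'(\rho)+n\frac{\Phi(\rho)-\Phi(s)}\rho\right)dx.
\]
Subtracting \eqref{eq-inner} yields \eqref{eq-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weight}]
Take $s=R$ in \eqref{eq-key}, discard the last term, and note that
\[
\Phi(R)|\Sigma|_F-\int_{RL}\Phi'(\rho)\,dx=n|\mathcal W|_F\int_0^R\Phi(t)t^{n-1}dt.
\]
This proves \eqref{eq-weight} and shows that $RL$ gives equality.

Suppose that equality holds under the additional assumptions. Then $\Vol(\Omega\setminus RL)=0$, and $u=(\Phi(R)-\Phi(\rho))_+$ gives equality in \eqref{eq-trace}. If $\zeta\in C_c^\infty(RL\setminus\{0\})$, then $u+\varepsilon\zeta\geq0$ for small $|\varepsilon|$. Differentiating \eqref{eq-trace} at $\varepsilon=0$, we get
\[
\int_\Sigma\zeta\,d\mu_F=-\int_{\Omega^c}\frac x\rho\cdot D\zeta\,dx=\int_{\Omega^c}\frac{n\zeta}\rho\,dx+\int_\Sigma\zeta\,\frac{x\cdot\nu}\rho\,d\HH^n.
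\]
Thus on $RL\setminus\{0\}$ the measure $\rho^{-1}\mathbf 1_{\Omega^c}dx$ is concentrated on the Lebesgue null set $\Sigma$. Hence $\Vol(RL\setminus\Omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moment}]
Rescale so that $a=1$, and set
\[
\bar\rho=\frac1{|\Sigma|_F}\int_\Sigma\rho\,d\mu_F,\qquad v=\frac{\Vol(\Omega\setminus L)}{\Vol(L)}=\frac{|\Omega\triangle L|}{2\Vol(\Omega)}\in[0,1].
\]
Apply \eqref{eq-key} with $\Phi(t)=t$ and $s=1$. The first two terms on the right cancel. The last one can only decrease if $\Omega\setminus L$ is replaced by the shell $\{1\leq\rho^{n+1}<1+v\}$, which has the same volume. Since $1-(1+y)^{-z}\geq yz/2$ for $y,z\in[0,1]$, we obtain
\[
R^n(\bar\rho-1)\geq\frac n{n+1}\int_0^v\left(1-(1+y)^{-\frac1{n+1}}\right)dy\geq\frac{v^2}{8(n+1)}.
\]
If $R^n\leq4$, this gives $\bar\rho\geq1+\frac{v^2}{32(n+1)}$. If $R^n>4$, the same bound follows from \eqref{eq-weight}, which gives $\bar\rho\geq\frac{nR}{n+1}\geq\frac{n+\log4}{n+1}$. Finally, the mean value of $\rho^p$ is at least $\bar\rho^{\,p}\geq1+p(\bar\rho-1)$.
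\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Normalize so that $\Vol(\Omega)=\Vol(B)$ and $\int_\Sigma x\,d\mu=0$. Testing with the coordinate functions gives $\sigma_1\int_\Sigma|x|^2d\mu\leq|\Sn|$. Apply \eqref{eq-moment} with $p=2$, and note that $|\Sn|/|\Sigma|\leq(|\Sn|/|\Sigma|)^{1/n}$ by the isoperimetric inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-example}]
Take a lattice path which visits each point of $\{1,\dots,N\}^{n+1}$ once and ends at $(1,\dots,1)$. Continue it by a segment of length $S=N^{1+\frac1{2n}}$ in the direction $-e_1$, and round all corners with copies of one short smooth arc. Let $s$ be arclength along the final segment. Fix a smooth positive function $\psi$ with $\psi(s)=1$ for $s\leq1$ and $\psi(s)=s$ for $s\geq2$. Form the tube of radius $\eta$ about the lattice path and of radius $\eta\psi(s)$ about the segment. Close its two ends smoothly by convex caps of revolution, of a fixed shape up to scaling.

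Along the lattice path and for $s\leq2$, the tube has $n-1\geq1$ principal curvatures comparable to $1/\eta$, and the remaining one is bounded independently of $N$ and of small $\eta$. On the conical part and on suitably chosen caps, the principal curvatures are nonnegative and not all zero. Since $D^2F(\nu)$ is uniformly positive on $\nu^\perp$, we can fix $\eta=\eta(n,F)$ so small that the tube is embedded and $H_F>0$.

Let $\Omega_N$ be the enclosed domain scaled by $1/S$. Its conical end has bounded diameter, bounded area, and volume bounded below. The rest of the boundary lies within distance $O(N/S)\to0$ of the origin and has area comparable to $N^{n+1}S^{-n}=\sqrt N$. The three assertions follow.
\end{proof}

\section{Proof of an Estimate for Spherical Sections}\label{sec-slice}

From now on $n\geq3$, and $\Omega$ is a smooth bounded domain with $H\geq0$. Put $\beta=\frac{n-2}2$, and for $0\leq h\leq1$ define
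\[
m(h)=\frac{\int_h^1(1-s^2)^\beta ds}{\int_0^1(1-s^2)^\beta ds},\qquad k(h)=\frac56-\frac49h.
\]
Thus $m(h)$ is the proportion of $\Sn$ on which $|x_1|>h$. We set $m=0$ on $[1,\infty)$. Then $m$ is convex, so $m(h)/(1-h)$ is nonincreasing on $[0,1)$, and therefore so is $m/k$.

\begin{prop}\label{prop-slice}
Suppose that $\Sigma$ is transversal to $\partial B$ and $\dist(0,\Omega^c)\leq h<1$. Let $\Gamma=\Sigma\cap\partial B$. Then
\begin{equation}\label{eq-slice}
\HH^n(\partial B\setminus\Omega)+k(h)\,\HH^{n-1}(\Gamma)\geq|\Sn|\,m(h).
\end{equation}
\end{prop}

We first replace $\Sigma\cap B$ by a minimal hypersurface, using $\Sigma$ as a barrier as in Meeks--Yau \cite{MY}. We then use the superharmonicity of the distance function (see \cite{HK,Psa}). The test function is the classical Riemann function of the radial wave equation, with the distance in the role of time.

\begin{proof}
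\textbf{Step 1.} Let $G$ minimize the perimeter among sets with $\Omega\setminus B\subset G\subset\Omega$. Fix a smooth compactly supported field $Y$ with $|Y|\leq1$ which equals the gradient of the signed distance near $\Sigma$, so that $Y=\nu$ on $\Sigma$. Since $\dv Y=H\geq0$ on $\Sigma$, we have $\dv Y\geq-C\dist(\cdot,\Omega)$ outside $\Omega$.

If $E$ agrees with $\Omega$ outside $B$, then $E\cap\Omega$ competes with $G$. Using
\[
\Per(E\cap\Omega)+\Per(E\cup\Omega)\leq\Per(E)+\Per(\Omega),\qquad\Per(E\cup\Omega)-\Per(\Omega)\geq\int_{E\setminus\Omega}\dv Y,
\]
we find
\begin{equation}\label{eq-almost}
\Per(G)\leq\Per(E)+C\int_{E\setminus\Omega}\dist(x,\Omega)\,dx.
\end{equation}
The last term is at most $C'|E\triangle G|$. It is $O(\varepsilon^2)$ when $E$ lies in an $O(\varepsilon)$-neighborhood of $\Omega$, so $G$ is stationary in $B$. Hence Theorem \ref{thm-reg} applies. Let $U\subset\Omega\cap B$ and $M$ be as in that theorem, and put $Z=\overline{B\setminus U}$. We claim that
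\begin{equation}\label{eq-replace}
Z\cap\partial B\subset\partial B\setminus\Omega,\qquad\HH^n(M\cap B_r)\leq\frac{r^n}n\HH^{n-1}(\Gamma)\quad(0<r\leq1).
\end{equation}

For $\xi\in\Omega\cap\partial B$, choose a small cap $K=\{x\in B:x\cdot\xi>1-\tau\}\Subset\Omega$. Within $\Omega$ the complement of $G$ coincides with $B\setminus G$, so
\[
0\leq\Per(G\cup K)-\Per(G)=\Per\big((B\setminus G)\setminus K\big)-\Per(B\setminus G).
\]
Intersecting a bounded set with a half-space strictly lowers its perimeter unless only a null set is removed. Hence $K\subset U$, which proves the first claim.

In particular, the trace of $U$ on $\partial B$ is $\Omega\cap\partial B$. The set
\[
E=(1-\varepsilon)U\ \cup\ \{r\xi:1-\varepsilon\leq r\leq1,\ \xi\in\Omega\cap\partial B\}\ \cup\ (\Omega\setminus B)
\]
lies within distance $\varepsilon$ of $\Omega$, and
\[
\Per(E)-\Per(G)=\big(1-(1-\varepsilon)^n\big)\left(\tfrac1n\HH^{n-1}(\Gamma)-\HH^n(M)\right).
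\]
Letting $\varepsilon\to0$ in \eqref{eq-almost} gives the second claim for $r=1$. Monotonicity gives it for all $r$.

\textbf{Step 2.} Let $r=|x|$, $d=\dist(\cdot,Z)$ and $\mathcal O=\{r+d<1\}$. We claim that every Lipschitz function $\varphi\geq0$ with compact support in $\mathcal O$ satisfies
\begin{equation}\label{eq-super}
-\int D\varphi\cdot Dd\,dx\leq\int_M\varphi\,d\HH^n.
\end{equation}
If $x\in\mathcal O\cap U$, a nearest point $y\in Z$ lies in $B$. It is a smooth point of $M$ by Theorem \ref{thm-reg}. We have $x=y-d(x)\nu(y)$, and the principal curvatures at $y$ satisfy $d(x)\kappa_i\leq1$ and $\sum\kappa_i=0$. On $\mathcal O\cap U$ the function $d$ is locally semiconcave, and almost everywhere
\[
\Delta d\leq-\sum_i\frac{\kappa_i}{1-d\kappa_i}\leq-\sum_i\kappa_i=0.
\]
So $d$ is weakly superharmonic there. Testing with $\varphi\min\{d/\varepsilon,1\}$ gives
\[
-\int\min\{d/\varepsilon,1\}\,D\varphi\cdot Dd\,dx\leq\frac1\varepsilon\int_{\{0<d<\varepsilon\}}\varphi\,dx\leq\int_M\varphi\,d\HH^n+O(\varepsilon).
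\]
The last inequality is the area formula for $(y,s)\mapsto y-s\nu(y)$. Its Jacobian $\prod(1-s\kappa_i)$ is at most $1$ wherever all the factors are nonnegative. This proves \eqref{eq-super}.

\textbf{Step 3.} Consider the Legendre function
\[
\mathsf P(z)=\frac1\pi\int_0^\pi\left(z+\sqrt{z^2-1}\cos\vartheta\right)^\beta d\vartheta,\qquad z\geq1.
\]
It is positive and smooth up to $z=1$, with $\mathsf P(1)=1$ and $(z^2-1)\mathsf P''+2z\mathsf P'=\beta(\beta+1)\mathsf P$. For $r>0$, $s\geq0$, $r+s\leq1$, define
\[
z=\frac{1+r^2-s^2}{2r}\geq1,\qquad\phi(r,s)=r^{-\frac n2}\mathsf P(z),\qquad\Xi(r,s)=1+r^n\int_0^s\phi_r(r,\tau)\,d\tau.
\]
The identities $z_r^2-z_s^2=(z^2-1)/r^2$ and $z_{rr}-z_{ss}=2z/r^2$ give $\phi_{ss}=\phi_{rr}+\frac nr\phi_r$. Since $\phi_s(r,0)=0$, it follows that
\begin{equation}\label{eq-CR}
\Xi_s=r^n\phi_r,\qquad\Xi_r=r^n\phi_s.
\end{equation}
On the line $r+s=1$ we have $z=1$. By \eqref{eq-CR}, $\frac d{dr}\Xi(r,1-r)=-r^n\frac d{dr}r^{-n/2}$, and $\Xi(1,0)=1$. Therefore
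\begin{equation}\label{eq-null}
\Xi=r^n\phi=r^{\frac n2}\qquad\text{on }r+s=1.
\end{equation}

As $z\to\infty$ we have $\mathsf P(z)\sim c_0(2z)^\beta$ and $z\mathsf P'/\mathsf P\to\beta$, where $c_0=\frac2\pi\int_0^{\pi/2}\cos^{n-2}\vartheta\,d\vartheta$. So as $r\to0$, locally uniformly in $s\in[0,1)$,
\[
|\phi|+|\phi_s|=O(r^{1-n}),\qquad r^n\phi_r\to-(n-1)c_0(1-s^2)^\beta.
\]
Wallis' identity gives $(n-1)c_0\int_0^1(1-s^2)^\beta ds=1$. Hence, with the same uniformity,
\begin{equation}\label{eq-origin}
\lim_{r\to0}\Xi(r,s)=m(s).
\end{equation}

Finally,
\begin{equation}\label{eq-Lambda}
\phi(r,0)=r^{1-n}\,\frac2\pi\int_0^{\pi/2}(\cos^2\vartheta+r^2\sin^2\vartheta)^\beta d\vartheta\leq\Lambda(r):=r^{1-n}\,\frac{2+r}3.
\end{equation}
Indeed, the mean value can only increase when $\beta$ is replaced by $\frac12$. It is then a convex function of $r$ with values $\frac2\pi<\frac23$ at $0$ and $1$ at $1$.

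\textbf{Step 4.} Let $h_0=d(0)\leq h$. For $2\varepsilon<1-h_0$ put
\[
\zeta=\min\left\{1,\left(\frac{1-r-d}\varepsilon-1\right)_+\right\},\qquad\varphi=\zeta\,\phi(r,d).
\]
Near the origin $\varphi=O(r^{1-n})$ and $|D\varphi|=O(r^{-n})$, so a cutoff shows that \eqref{eq-super} applies to $\varphi$. Almost everywhere, $|Dd|=1$ on $\{d>0\}$ and $Dd=0$ on $\{d=0\}$. Thus \eqref{eq-CR} gives
\[
-r^nD\varphi\cdot Dd=-\zeta\,\partial_r\big[\Xi(r,d)\big]-\mathbf 1_{\{d>0\}}\,r^n\phi(r,d)\,\partial_r\zeta,
\]
where $\partial_r$ is the derivative along rays from the origin. Integrate along the ray through $\xi\in\Sn$. By \eqref{eq-origin}, for almost every $\xi$,
\begin{equation}\label{eq-ray}
-\int_0^1D\varphi\cdot Dd\;r^ndr=m(h_0)-\int_0^1\left(\Xi-\mathbf 1_{\{d>0\}}r^n\phi\right)(-\partial_r\zeta)\,dr.
\end{equation}

Since $r+d$ is nondecreasing along the ray, $-\partial_r\zeta\,dr$ is a probability measure, carried by the set $\{\varepsilon\leq1-r-d\leq2\varepsilon\}$. On this set $2r\geq1-h_0-2\varepsilon$, so by \eqref{eq-null} both $\Xi$ and $r^n\phi$ equal $r^{n/2}+O(\varepsilon)$, uniformly in $\xi$. If $d$ vanishes at a point of this set, then $d(\xi)\leq2\varepsilon$. The right side of \eqref{eq-ray} is therefore at least
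\[
m(h_0)-\mathbf 1_{\{d(\xi)\leq2\varepsilon\}}-O(\varepsilon).
\]
Integrate in $\xi$ and let $\varepsilon\to0$. By \eqref{eq-super}, \eqref{eq-Lambda} and \eqref{eq-replace},
\[
|\Sn|\,m(h_0)\leq\HH^n(\partial B\setminus\Omega)+\int_M\Lambda(r)\,d\HH^n.
\]

The function $\Lambda$ is decreasing and $M$ does not meet $B_{h_0}$. Integration by parts and \eqref{eq-replace} give
\[
\int_M\Lambda\,d\HH^n\leq\left(\frac{h_0(2+h_0)}{3n}+\int_{h_0}^1\frac{2+r}3\,dr\right)\HH^{n-1}(\Gamma)\leq k(h_0)\,\HH^{n-1}(\Gamma),
\]
where we used $n\geq3$. This proves \eqref{eq-slice} with $h_0$ in place of $h$. To conclude, multiply by $k(h)/k(h_0)\leq1$ and use that $m/k$ is nonincreasing.
\end{proof}

\section{Proof of the Weinstock Inequality for Mean Convex Domains}\label{sec-main}

We begin with a variant of Weinberger's centering argument \cite{Weinberger}, in which one center serves all profiles. This lets us choose the profile after the center is known.

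\begin{lem}\label{lem-center}
There is a point $P$ such that every Lipschitz function $f\geq0$ on $\overline\Omega$ satisfies
\[
Q_P(f):=\int_\Omega\left(|Df|^2+\frac{nf^2}{|x-P|^2}\right)dx-\sigma_1(\Omega)\int_\Sigma f^2d\mu\geq0.
\]
\end{lem}

\begin{proof}
Since $|x|^{-2}$ is locally integrable, $Q_P(f)$ is continuous in $P$, and it suffices to treat $f>0$. Suppose that no point has the stated property. Let $K$ be a closed ball containing $\overline\Omega$ in its interior. By compactness there are finitely many positive Lipschitz functions $f_i$ and a continuous partition of unity $\{\zeta_i\}$ on $K$ such that $Q_P(f_i)<0$ whenever $\zeta_i(P)>0$.

Put $f_P=(\sum_i\zeta_i(P)f_i^2)^{1/2}$. By the Cauchy--Schwarz inequality, $|Df_P|^2\leq\sum_i\zeta_i(P)|Df_i|^2$, so $Q_P(f_P)<0$. Let
\[
u_P=f_P\,\frac{x-P}{|x-P|}\in H^1(\Omega;\R).
\]
The field $P\mapsto\int_\Sigma u_P\,d\mu$ is continuous and points inward on $\partial K$. By Brouwer's theorem it vanishes at some $P$. The components of $u_P$ are then admissible for $\sigma_1$, and so
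\[
0\leq\int_\Omega|Du_P|^2dx-\sigma_1\int_\Sigma|u_P|^2d\mu=Q_P(f_P),
\]
a contradiction.
\end{proof}

After scaling and translating, we assume that $\sigma_1(\Omega)=1$ and $P=0$. We put
\[
\delta=\dist(0,\Omega^c)\geq0.
\]

\begin{lem}\label{lem-compare}
Let $f,g\geq0$ be locally Lipschitz on $[0,\infty)$, with $g=0$ near $0$ and $g\leq V:=f^2-1$ on $[\delta,\infty)$. Put
\[
e=(f')^2+\frac{nf^2}{t^2},\qquad q=e-g'-\frac{ng}t.
\]
Then $|\Sigma|\leq\int_\Omega q(|x|)\,dx$. Moreover $|\Sigma|\leq|\Sn|(I-J)$, where
\[
I=\int_0^\infty q_+t^ndt,\qquad J=\int_\delta^\infty\min\left\{tq_+,\frac{\sqrt{V^2-g^2}}{k(\delta/t)}\right\}m(\delta/t)\,t^{n-1}dt.
\]
\end{lem}

\begin{proof}
Let $\nu_r=\nu\cdot x/|x|$. Lemma \ref{lem-center} for $f(|x|)$ and the divergence theorem for $g(|x|)x/|x|$ give
\[
|\Sigma|\leq\int_\Omega e\,dx-\int_\Sigma V\,d\mu=\int_\Omega q\,dx-\int_\Sigma(V-g\nu_r)\,d\mu.
\]
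On $\Sigma$ we have $|x|\geq\delta$, and $V-g\nu_r\geq\sqrt{V^2-g^2}\sqrt{1-\nu_r^2}\geq0$ by the Cauchy--Schwarz inequality. This proves the first assertion. By the coarea formula it also gives
\[
|\Sigma|\leq|\Sn|I-\int_\delta^\infty\left(q_+\,\HH^n(\partial B_t\setminus\Omega)+\sqrt{V^2-g^2}\;\HH^{n-1}(\Sigma\cap\partial B_t)\right)dt.
\]
By Sard's theorem, Proposition \ref{prop-slice} applies to $t^{-1}\Omega$ with $h=\delta/t$ for almost every $t>\delta$. Hence the last integral is at least $|\Sn|J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It suffices to prove $|\Sigma|\leq|\Sn|(1-c(n)\alpha(\Omega)^2)$. Step 1 does this for $\delta\geq n^{-1/2}$. For $\delta<n^{-1/2}$ we show in Steps 2 and 3 that $I-J\leq1-c(n)$, which is enough because $\alpha\leq2$.

\textbf{Step 1: $\delta\geq n^{-1/2}$.} Take
\begin{equation}\label{eq-fg}
f=\sqrt n\,t,\qquad g=(2nt-n-1)_+.
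\end{equation}
These are admissible, since $V\geq0$ on $[\delta,\infty)$ and $V-(2nt-n-1)=n(1-t)^2$. We have $q=n(n+1)$ for $t<\frac{n+1}{2n}$, and $q=n(n+1)\frac{1-t}t$ for larger $t$. Also $\int_0^1qt^ndt=n-g(1)=1$. Since $|q|\geq\min\{|1-t|,1\}$, Lemma \ref{lem-compare} gives
\[
|\Sn|-|\Sigma|\geq\int_{\Omega\triangle B}|q|\,dx\geq c(n)\min\{|\Omega\triangle B|,1\}^2\geq c'(n)\,\alpha(\Omega)^2.
\]
In the last step we used $\alpha(\Omega)\leq2\min\{1,|\Omega\triangle B|/\Vol(\Omega)\}$.

\textbf{Step 2: $\delta<n^{-1/2}$ and $n\geq4$.} Keep $g$ as in \eqref{eq-fg} and take
\[
f=\max\big\{\sqrt n\,t,\ \min\{t/\delta,1\}\big\},
\]
where the inner minimum means $1$ if $\delta=0$. Direct integration gives
\[
I=1+\frac{n^{-\frac{n-1}2}-\delta^{n-1}}{n-1}.
\]
On $[\frac34,1]$ we have $V-g=n(1-t)^2$ and $V+g\geq\frac{17}{16}n-2\geq\frac9{16}n$. Hence $\sqrt{V^2-g^2}\geq\frac34n(1-t)$. Since $k\geq\frac7{18}$, the same lower bound holds for $k(\delta/t)\,tq$. Integrating over this interval only, we get
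\begin{equation}\label{eq-J}
J\geq\frac{3}{4(n+1)}\left(1-\Big(\frac34\Big)^n\Big(1+\frac n4\Big)\right)\frac{m(4\delta/3)}{k(4\delta/3)}.
\end{equation}

Let $n\geq5$, so that $4\delta/3\leq\frac35$. The substitution $s=h+(1-h)s'$ shows that $m(h)\geq(1-h)^{n/2}$. The large bracket in \eqref{eq-J} exceeds $0.46$, and $k(\frac35)=\frac{17}{30}$. Thus $J\geq\frac3{5(n+1)}(\frac25)^{n/2}$. The ratio of this number to $n^{-(n-1)/2}/(n-1)$ is
\[
\frac35\cdot\frac{n-1}{n+1}\sqrt{\frac25}\left(\frac{2n}5\right)^{\frac{n-1}2}\geq\frac85\sqrt{\frac25}>1.
\]
So $I-J\leq1-c(n)$.

Let $n=4$. Then $m(h)=1-\frac32h+\frac12h^3$, and
\[
m(h)-\left(\tfrac65-\tfrac75h\right)k(h)=h\left(\tfrac15-\tfrac{28}{45}h+\tfrac12h^2\right)\geq0.
\]
Now \eqref{eq-J} gives $J\geq0.066-0.103\,\delta$. Therefore
\[
I-J\leq1+\tfrac1{24}-0.066+0.103\,\delta-\tfrac13\delta^3\leq1+\tfrac1{24}-0.066+\tfrac23(0.103)^{3/2}<0.998.
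\]

\textbf{Step 3: $\delta<3^{-1/2}$ and $n=3$.} This case needs a finer choice of $f$ and $g$. Put $t_0=0.425$ and $t_1=0.95$, and distinguish two cases.
\begin{itemize}
\item[(a)] If $\delta\leq\frac12$, let $b=t_0^3(1-2t_0)=0.0115148\ldots$ and $\eta=0.05$. Let $f_0=1$ on $[0,t_0]$ and $f_0=2t+bt^{-3}$ on $[t_0,\infty)$.
\item[(b)] If $\delta>\frac12$, let $b=\eta=0$ and $f_0=2t$.
\end{itemize}
In both cases $f_0$ is continuous and nondecreasing, and $f_0\geq1$ on $[\delta,\infty)$. Take $f=f_0$ on $[\delta,\infty)$ and $f=tf_0(\delta)/\delta$ on $[0,\delta)$. For $t>\max\{t_0,\delta\}$,
\[
e=16+12b^2t^{-8},\qquad V=4t^2-1+4bt^{-2}+b^2t^{-6}.
\]
With $w=4t^2-1+\eta$, take
\[
g=\big(w-8(t_1-t)^2\big)_+\quad(t\leq t_1),\qquad g=w-4(t-t_1)^2\quad(t\geq t_1).
\]

We check that $g\leq V$ on $[\delta,\infty)$. We have $g=0$ on $[0,0.64]$ and $g\leq w\leq V$ on $[0.64,t_1]$. For $t=t_1+y$, $y\geq0$, the inequality is clear in case (b). In case (a), convexity of $t^{-2}$ gives $V-g\geq0.001-0.11y+4y^2>0$.

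Where $g>0$, a computation gives
\begin{equation}\label{eq-q}
tq=12b^2t^{-7}+(0.15-3\eta)+(t_1-t)\cdot\begin{cases}25.8-20t,&t<t_1,\\14.4,&t>t_1.\end{cases}
\end{equation}

\emph{Upper bound for $I$.} On $(0,t_1)$ we have $q\geq0$. In case (a), $q_+\leq e-16$ on $(t_1,\infty)$, so
\[
I\leq4t_1^4-t_1^3w(t_1)+\int_0^\infty(e-16)t^3dt=0.9774075+4b+\frac{4b^2}{\max\{t_0,\delta\}^4}+\frac{(t_0^2-\delta^2)_+}2.
\]
In case (b), \eqref{eq-q} gives $I\leq4t_1^4-t_1^3w(t_1)+0.15^2/28.8$. Evaluating, we find
\begin{equation}\label{eq-I3}
I-1\leq\begin{cases}0.1301-\delta^2/2,&0\leq\delta\leq t_0,\\0.04,&t_0\leq\delta\leq0.45,\\0.037,&0.45\leq\delta\leq0.5,\\0.0211,&0.5<\delta<3^{-1/2}.\end{cases}
\end{equation}

\emph{Lower bound for $J$.} On $[0.65,t_1]$ we have $tq\geq(t_1-t)(25.8-20t)$. This follows from \eqref{eq-q} where $g>0$, and from $q\geq16$ where $g=0$. On the same interval,
\[
V^2-g^2\geq w^2-\big(w-8(t_1-t)^2\big)^2\geq(t_1-t)^2(121.6\,t-73.76).
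\]
Let $\ell$ be the piecewise linear function with
\[
\ell(0.65)=2.25,\qquad\ell(0.75)=4.15,\qquad\ell(0.85)=5.4,\qquad\ell(0.95)=4.5.
\]
It lies below the two concave functions $\frac23(25.8-20t)$ and $\sqrt{121.6\,t-73.76}$ at these four points, and hence on the whole interval.

Define $\lambda=(t_1-t)\ell$ on $[0.65,t_1]$. In case (a) also define $\lambda=4t^2-1+0.046\,t^{-2}$ on $[0.45,0.65)$. Set $\lambda=0$ elsewhere. Then $\lambda\geq0$, and
\begin{equation}\label{eq-lambda}
\lambda\leq\min\left\{\tfrac23tq_+,\ \sqrt{V^2-g^2}\right\}\qquad\text{for almost every }t>\delta.
\end{equation}
Only the extra interval in case (a) remains to be checked. There $\lambda<0.8$, $tq\geq3.84$ and $V\geq\lambda+b^2t^{-6}$. Moreover $g=0$ up to $0.64$, and $g^2\leq0.0004\leq2\lambda b^2t^{-6}$ on $[0.64,0.65)$. This proves \eqref{eq-lambda}.

The moments $A_j=\int t^j\lambda\,dt$ are elementary integrals, with the values
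\[
\begin{array}{llll}
\text{(a)}&A_2=0.12947\ldots,&A_1=0.17816\ldots,&A_1/A_2<1.377,\\[2pt]
\text{(b)}&A_2=0.10338\ldots,&A_1=0.13374\ldots,&A_1/A_2<1.294.
\end{array}
\]
For $\delta<t\leq1$ we have $k(\delta/t)\leq k(\delta)$. By \eqref{eq-lambda} and Jensen's inequality for the convex function $m$,
\begin{equation}\label{eq-J3}
J\geq\frac{\int t^2\lambda\,m(\delta/t)\,dt}{\max\{\frac23,k(\delta)\}}\geq\frac{A_2\,m(\delta A_1/A_2)}{\max\{\frac23,k(\delta)\}}.
\end{equation}
Here $m(h)=\frac2\pi\big(\arccos h-h\sqrt{1-h^2}\big)\geq1-\frac4\pi h$. So in case (a) the last numerator is at least $0.1294-0.227\,\delta$.

\emph{Comparison.} For $0\leq\delta\leq t_0$, by \eqref{eq-I3} and \eqref{eq-J3} it suffices to show that
\[
0.1294-0.227\,\delta-\kappa\,(0.1301-\delta^2/2)>0\qquad\text{for }\kappa=\tfrac23\text{ and for }\kappa=k(\delta).
\]
For $\kappa=\frac23$ this is a quadratic with positive leading coefficient and negative discriminant. For $\kappa=k(\delta)$ it is a cubic which is convex on $[0,t_0]$. At $\delta=\frac14$ its value exceeds $0.0012$ and its derivative has modulus less than $0.003$, so it is positive on $[0,t_0]$.

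For $\delta\geq t_0$ we have $k(\delta)<\frac23$. Since $m(0.69)>0.197$ and $m(0.75)>0.144$, \eqref{eq-J3} gives
\[
J\geq\begin{cases}
\frac32(0.1294-0.227\cdot0.45)>0.0408,&t_0\leq\delta\leq0.45,\\[2pt]
\frac32\cdot0.1294\,m(0.69)>0.038,&0.45\leq\delta\leq0.5,\\[2pt]
\frac32\cdot0.1033\,m(0.75)>0.022,&0.5<\delta<3^{-1/2}.
\end{cases}
\]
Each bound exceeds the corresponding one in \eqref{eq-I3}. Hence $I-J\leq1-c$ for an absolute constant $c>0$ and all $\delta<3^{-1/2}$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} L. Brasco, G. De Philippis and B. Ruffini, \emph{Spectral optimization for the Stekloff--Laplacian: the stability issue}, J. Funct. Anal. \textbf{262} (2012), 4675--4710.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch and C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. \textbf{118} (2021), 1--21.

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{Minimising hulls, $p$-capacity and isoperimetric inequality on complete Riemannian manifolds}, J. Funct. Anal. \textbf{283} (2022), 109638.

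\bibitem{FS} A. Fraser and R. Schoen, \emph{Shape optimization for the Steklov problem in higher dimensions}, Adv. Math. \textbf{348} (2019), 146--162.

\bibitem{GWZ} C. Gao, Y. Wei and R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841.

\bibitem{GLPT} N. Gavitone, D. A. La Manna, G. Paoli and L. Trani, \emph{A quantitative Weinstock inequality for convex sets}, Calc. Var. Partial Differential Equations \textbf{59} (2020); arXiv:1903.04964.

\bibitem{GR} F. Gir\~ao and D. Rodrigues, \emph{Weighted geometric inequalities for hypersurfaces in sub-static manifolds}, Bull. Lond. Math. Soc. \textbf{52} (2020), 121--136.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{KW} K.-K. Kwong and Y. Wei, \emph{Geometric inequalities involving three quantities in warped product manifolds}, Adv. Math. \textbf{430} (2023); arXiv:2303.00930.

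\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. \textbf{179} (1982), 151--168.

\bibitem{PT} G. Paoli and L. Trani, \emph{Anisotropic isoperimetric inequalities involving boundary momentum, perimeter and volume}, arXiv:1807.05007.

\bibitem{Psa} G. Psaradakis, \emph{$L^1$ Hardy inequalities with weights}, arXiv:1302.4431.

\bibitem{Vin} D. Vinokurov, \emph{Geometric bounds for Steklov and weighted Neumann eigenvalues on Euclidean domains}, arXiv:2604.03418.

\bibitem{Weinberger} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\bibitem{Weinstock} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

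\bibitem{ZZ} R. Zhou and T. Zhou, \emph{Anisotropic weighted isoperimetric inequalities for star-shaped and $F$-mean convex hypersurface}, arXiv:2303.03719.

\end{thebibliography}

\end{document}
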